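\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem,bm,cite}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rmL}{\mathrm L}
\newcommand{\rmH}{\mathrm H}
\newcommand{\rmW}{\mathrm W}
\newcommand{\rmC}{\mathrm C}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\delt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\mathbf n}
\newcommand{\uel}{\mathbf u}
\newcommand{\vel}{\mathbf v}
\newcommand{\w}{\mathbf w}
\newcommand{\q}{\mathbf q}
\newcommand{\f}{\mathbf f}
\newcommand{\Str}{\mathbf S}
\newcommand{\bpsi}{\bm\psi}
\newcommand{\btau}{\bm\tau}
\newcommand{\mj}{m_{\mathrm j}}
\newcommand{\mr}{m_{\mathrm r}}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\Etot}{E_{\mathrm{tot}}}
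\newcommand{\oQ}{\overline Q}
\newcommand{\oO}{\overline\Omega}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\ang}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quasi-Incompressible Two-Phase Flows with Inertia]{Quasi-Incompressible Two-Phase Flows with Phase Transition and Inertia: Existence of Weak Solutions and Impact Pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Navier--Stokes/Cahn--Hilliard model with mass averaged velocity by Aki, Dreyer, Giesselmann, and Kraus is analyzed with inertia and without regularizing terms. Firstly, global weak solutions are constructed in two and three dimensions for general singular free energy densities $F$, including the logarithmic one, under no-slip or Navier-slip boundary conditions. Their pressure is a measure whose singular part is carried by the null set on which a pure phase is reached. Secondly, this part is shown to vanish if $\sqrt{|F'|}$ is not integrable at the pure phases, in particular if $F$ blows up at least like $(1-s^2)^{-1}$. Thirdly, it is shown that the singular part cannot be dispensed with if $F$ is bounded. For the logarithmic potential, it can arise at a positive time from smooth, strictly separated data under a bounded body force.
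\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

If two incompressible fluids of different densities interdiffuse, or if one of them is converted into the other, their mass averaged velocity is not solenoidal. Diffuse interface models built on this velocity are called quasi-incompressible. They are hard to analyze because the pressure enters the chemical potential, while the energy controls only one linear combination of these two quantities.

This work treats such a model with inertia and with a free energy that is singular at the pure phases. The pure phases then act as an obstacle which the mixture may hit at positive speed, and the reaction of the obstacle is an impulsive pressure. We construct solutions that allow for this pressure, and we give conditions on the free energy under which it does or does not occur.

\medskip\noindent\textbf{Background.}
For the quasi-incompressible model of Lowengrub \& Truskinovsky \cite{LT}, Abels proved local well-posedness \cite{A12}, and existence of global weak solutions for regular potentials when the gradient energy grows with a power larger than the dimension \cite{A09}. For the model with volume averaged velocity from \cite{AGG}, weak solutions exist also for the logarithmic potential \cite{ADG}.

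A model with mass averaged velocity and phase transition was derived by Aki et al.~\cite{Aki}. Abels, Garcke \& Wittmann \cite[Theorem~1.2]{AGW} obtained weak solutions to its \emph{quasi-stationary} version for bounded singular potentials and a Navier-slip boundary condition. They read off an estimate for the pressure from the stationary Stokes equation, which is not possible once inertia is included.

For the instationary system without phase transition, Fei, Fei, Han \& Liu constructed local strong solutions \cite{FFHL1}, and global weak solutions for regular potentials and a fractional gradient energy of higher order \cite{FFHL2}. The strongest result known to us is due to Fei, Fei, Liu \& Wu \cite{FFLW}. They prove existence of global weak solutions with integrable pressure on the torus, without phase transition, for constant mobility and the stress $\Str=\rho\D\uel$. Their potentials satisfy
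\begin{equation}\label{eq:beta}
F(s)\ge c(1-s^2)^{-\beta}\quad\text{near }s=\pm1,
\end{equation}
with $\beta\ge\frac32$ in three and $\beta>1$ in two dimensions. They name the logarithmic potential and the optimal range of $\beta$ as open problems.

\medskip\noindent\textbf{The model of interest.}
Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded domain with outer unit normal $\n$, and let $Q=(0,\infty)\times\Omega$. We study the system
\begin{equation}\label{eq:model}
\arraycolsep=2pt
\begin{array}{rcll}
\rho\big(\delt\uel+(\uel\cdot\nabla)\uel\big)-\nabla\cdot\Str(\varphi,\D\uel)+\rho\nabla\lambda&=&-\varphi\nabla\omega+\rho\f&\text{ in }Q,\\[1ex]
\delt\rho+\nabla\cdot(\rho\uel)&=&0&\text{ in }Q,\\[1ex]
\delt\varphi+\nabla\cdot(\varphi\uel)&=&\nabla\cdot\big(\mj(\varphi)\nabla\omega\big)-\mr(\varphi)\omega&\text{ in }Q,\\[1ex]
\omega&=&F'(\varphi)-\Delta\varphi+\alpha\lambda&\text{ in }Q,\\[1ex]
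\partial_\n\varphi=\partial_\n\omega&=&0&\text{ on }\partial\Omega,\\[1ex]
(\uel,\varphi)|_{t=0}&=&(\uel_0,\varphi_0)&\text{ in }\Omega,
\end{array}
\end{equation}
where
\[
\rho=1-\alpha\varphi,\qquad \Str(\varphi,\D\uel)=2\nu(\varphi)\D\uel+\eta(\varphi)(\nabla\cdot\uel)\mathbf I .
\]
The unknowns are the velocity $\uel$, the pressure $\lambda$, the modified chemical potential $\omega$, and the difference $\varphi$ of the volume fractions. The constant $\alpha$ is the density contrast, $\mj$ and $\mr$ are the mobilities of diffusion and phase transition, and $\f$ is a body force. On $\partial\Omega$ we impose one of the conditions
\begin{equation}\label{eq:bc}
\uel=0\quad\text{(no-slip)}\qquad\text{or}\qquad \uel\cdot\n=0,\ \ (\Str\n)_{\btau}=-\gamma\uel_{\btau}\quad\text{(Navier-slip)}.
\end{equation}
For $\f=0$, this is the instationary model in the form given in \cite[Section~5]{AGW}. We have only rescaled time so that the two specific densities have mean one, and absorbed constant factors into the coefficients. The total energy is
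\[
\Etot(\uel,\varphi)=\int_\Omega\rho\frac{|\uel|^2}{2}+F(\varphi)+\frac{|\nabla\varphi|^2}{2}\dd x .
\]

\medskip\noindent\textbf{Main results.}
In our notion of weak solution, the pressure is a measure $\lambda=\lambda_a\dd(t,x)+\lambda_s$. The equation for $\omega$ holds almost everywhere with the density $\lambda_a$. The singular part $\lambda_s$, which we call the \emph{impact pressure}, is carried by the Lebesgue null set $\{\varphi=\pm1\}$ and has the sign of an obstacle reaction. The assumptions \eqref{A1}--\eqref{A4} below are in force in all statements. They include the logarithmic potential, the case $\mr\equiv0$, and periodic boundary conditions.

\begin{theorem}\label{thm:ex}
Let $\uel_0\in\rmL^2(\Omega)^d$ and $\varphi_0\in\rmH^1(\Omega)$ with $F(\varphi_0)\in\rmL^1(\Omega)$ and mean value in $(-1,1)$, and let $\f\in\rmL^1_{\mathrm{loc}}([0,\infty);\rmL^2(\Omega)^d)$. For either condition in \eqref{eq:bc}, there is a global weak solution of \eqref{eq:model} in the sense of Definition~\ref{def:weak}. It also satisfies the momentum balance in the conservative form \eqref{eq:cons}.
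\end{theorem}

\begin{theorem}\label{thm:reg}
Every weak solution has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $F(1)=F(-1)=\infty$, then $\uel\colon[0,\infty)\to\rmL^2(\Omega)^d$ is weakly continuous and $\uel(0)=\uel_0$.
\item The impact pressure vanishes, so that $\lambda\in\rmL^1((0,T)\times\Omega)$ for all $T>0$, if
\begin{equation}\label{eq:KO}
\int_{-1}^0\sqrt{|F'(s)|}\dd s=\int_0^1\sqrt{|F'(s)|}\dd s=\infty .
\end{equation}
\end{enumerate}
\end{theorem}

Condition \eqref{eq:KO} follows from \eqref{eq:beta} with $\beta\ge1$. Thus Theorems~\ref{thm:ex} and~\ref{thm:reg} give weak solutions with integrable pressure for a larger class of potentials than in \cite{FFLW}, in both dimensions. They also cover bounded domains, general viscosities and mobilities, and phase transition. The next result shows that the condition in Theorem~\ref{thm:reg}\,(i) is sharp, and that Theorem~\ref{thm:ex} becomes false for every potential admitted in \cite{AGW} if $\lambda_s=0$ is required.

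\begin{theorem}\label{thm:impact}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $F(1)<\infty$ or $F(-1)<\infty$, and let $\f=0$. There are smooth initial data as in Theorem~\ref{thm:ex} for which the velocity of every weak solution jumps at $t=0$, and $|\lambda_s|(\{0\}\times\oO)>0$.
\item Let $F$ be the logarithmic potential \eqref{eq:log}, and let $\nu,\eta,\mj,\mr$ be smooth. There are smooth initial data with $\max|\varphi_0|<1$, a bounded force $\f$, and a time $t_0>0$ such that the velocity of every weak solution jumps at $t_0$, and $|\lambda_s|(\{t_0\}\times\oO)>0$. If $\mr\equiv0$, one can take $\f\in\rmC_0^\infty([0,\infty)\times\Omega)^d$.
\end{enumerate}
\end{theorem}

Part (ii) rests on a weak--strong uniqueness principle, Proposition~\ref{prop:ws}. Our results fall short of a full characterization of $\lambda_s=0$ in two respects. For $F(s)=(1-s^2)^{-\beta}$ with $0<\beta<1$, we exclude jumps in time but not a diffuse singular part. For the logarithmic potential, we do not know whether $\lambda_s\neq0$ can occur when $\f=0$ and $|\varphi_0|<1$.

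The existence proof uses an implicit time discretization, as in \cite{ADG,AGW}; here each step is a variational inequality for the velocity alone. The reduction to a system of Korteweg type is taken from \cite{FFHL2,FFLW}. The $\rmL^1$-bound for $F'(\varphi)$ comes from the Bogovski\u\i\ operator, as in \cite{FLM,FFLW}. Constraint reactions that are not functions are familiar from congested flows \cite{LM,PZ} and from the Cahn--Hilliard equation with inertial term \cite{SS}, and our identification of the limit is a version of the monotonicity argument in \cite{SS}. The $\rmH^2$-estimate for $\varphi$ is of Bresch--Desjardins type \cite{BDL,FFLW}. We prove it only after the passage to the limit, by means of a commutator estimate in the spirit of \cite{DL,AT}. The no-slip condition is handled by a solenoidal corrector which refines the classical extension of Hopf, cf.~\cite{Galdi}. For Theorem~\ref{thm:reg}, we renormalize both the phase field and the potential of the velocity. The combination of a relative energy with the Bogovski\u\i\ operator in Proposition~\ref{prop:ws} follows an idea of \cite{FLN}.

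\medskip\noindent\textbf{Outline.}
Section~\ref{sec:prelim} contains the notation, the assumptions and auxiliary results. Theorem~\ref{thm:ex} is proved in Section~\ref{sec:ex} and Theorem~\ref{thm:reg} in Section~\ref{sec:reg}. Section~\ref{sec:impact} deals with weak--strong uniqueness and Theorem~\ref{thm:impact}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $(\cdot,\cdot)$ and $\norm\cdot$ for the inner product and the norm of $\rmL^2(\Omega)$, $\norm\cdot_p$ for the norm of $\rmL^p(\Omega)$, and $\norm\cdot_*$ for the norm of $\rmH^1(\Omega)'$. The mean value over $\Omega$ is $\mean\cdot$, and $\rmH^2_{\mathrm N}=\{z\in\rmH^2(\Omega):\partial_\n z=0\}$. We abbreviate $\rmL^p(0,T;X)$ by $\rmL^p_TX$ and set $Q_T=(0,T)\times\Omega$, $\oQ=[0,\infty)\times\oO$. Integrals over $Q$ without a differential refer to Lebesgue measure, and integrable functions are identified with measures. The velocity space is
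\[
V=\rmH^1_0(\Omega)^d\quad\text{(no-slip)},\qquad V=\{\vel\in\rmH^1(\Omega)^d:\vel\cdot\n=0\}\quad\text{(Navier-slip)}.
\]
We also use $W=V\cap\rmW^{1,4}(\Omega)^d$, which embeds into $\rmC(\oO)^d$.

\subsection{General Assumptions}
\begin{enumerate}[itemsep=0.6ex,label=$(\mathbf{A\arabic*})$,ref=$\mathbf{A\arabic*}$]
\item\label{A1} We have $d\in\{2,3\}$, and $\Omega$ is a bounded domain of class $\rmC^2$ or a flat torus. On the torus all boundary terms are omitted.
\item\label{A2} The potential $F\in\rmC^2((-1,1))$ satisfies $F'(s)\to\pm\infty$ as $s\to\pm1$, and $F''\ge-\kappa$ for some $\kappa\ge0$. We define $F(\pm1)\in(-\infty,\infty]$ by continuity, set $F=\infty$ outside $[-1,1]$, and put $F_0(s)=F(s)+\frac\kappa2s^2$.
\item\label{A3} The coefficients $\nu,\eta,\mj,\mr\in\rmC([-1,1])$ satisfy $\nu>0$, $\mj>0$ and $\eta\ge0$. Either $\mr>0$ on $(-1,1)$ or $\mr\equiv0$.
\item\label{A4} We have $0<|\alpha|<1$ and $\gamma\ge0$.
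\end{enumerate}

\begin{remark}\label{rem:ass}
(i) Assumption \eqref{A2} holds for the logarithmic potential
\begin{equation}\label{eq:log}
F(s)=\tfrac\vartheta2\big((1+s)\ln(1+s)+(1-s)\ln(1-s)\big)+\tfrac{\vartheta_c}2(1-s^2),\qquad\vartheta,\vartheta_c>0.
\end{equation}

(ii) If $\sqrt{|F'|}$ is integrable near $1$, the monotonicity of $F_0'$ gives $F_0'(s)=o((1-s)^{-2})$, hence $F(s)=o((1-s)^{-1})$. Therefore \eqref{eq:beta} with $\beta\ge1$ implies \eqref{eq:KO}. In turn, \eqref{eq:KO} implies $F(\pm1)=\infty$ by the Cauchy--Schwarz inequality.

(iii) The problem is invariant under $(\varphi,\omega,\alpha)\mapsto(-\varphi,-\omega,-\alpha)$ if $F$ and the coefficients are reflected. Hence it suffices to prove statements about the pure phases at $+1$.
\end{remark}

\subsection{Preliminary Results}\leavevmode

\smallskip\noindent\textbf{Bogovski\u\i\ operator.}
There is a linear operator $\B$, bounded from $\rmL^p(\Omega)$ to $\rmW^{1,p}_0(\Omega)^d$ for all $p\in(1,\infty)$, such that
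\begin{equation}\label{eq:Bog}
\nabla\cdot\B g=g-\mean g,\qquad\B1=0,\qquad\norm{\B g}\le C\norm g_* ,
\end{equation}
see \cite[Theorem~10.11]{FN}. On the torus we take $\B g=\nabla\Delta^{-1}(g-\mean g)$.

\medskip\noindent\textbf{Resolvent of the Neumann Laplacian.}
Let $J_\eps=(I-\eps\Delta_{\mathrm N})^{-1}$. This operator maps $\rmL^p$ to $\rmW^{2,p}$ for $p\in(1,\infty)$, satisfies $\norm{\nabla J_\eps g}\le\norm{\nabla g}$, and converges strongly to the identity in $\rmL^p$, $\rmH^1$ and $(\rmH^1)'$ as $\eps\to0$. It has a symmetric kernel $K_\eps\ge0$, and $J_\eps1=1$. For small $\eps$,
\begin{equation}\label{eq:res}
\sqrt\eps\,\norm{\nabla J_\eps g}_\infty\le C\norm g_\infty,\qquad K_\eps(x,y)\ge c\,\eps^{-d/2}\quad\text{if }|x-y|\le\sqrt\eps .
\end{equation}
The first inequality is the resolvent estimate of \cite{Stewart}. The second follows from $J_\eps=\int_0^\infty e^{-s}e^{\eps s\Delta_{\mathrm N}}\dd s$ and the Gaussian lower bound for the Neumann heat kernel \cite{CK}.

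\begin{lemma}\label{lem:comm}
For $\uel\in V$, $g\in\rmH^1\cap\rmL^\infty$ and small $\eps$,
\[
\norm{J_\eps\nabla\cdot(g\uel)-\uel\cdot\nabla J_\eps g}\le C\norm g_\infty\norm\uel_{\rmH^1}.
\]
\end{lemma}

\begin{proof}
Let $\chi\in\rmL^2$, $y=J_\eps\chi$ and $z=J_\eps g$. Using $\uel\cdot\n=\partial_\n y=\partial_\n z=0$, we integrate by parts:
\begin{align*}
(J_\eps\nabla\cdot(g\uel)-\uel\cdot\nabla z,\chi)
&=-\int_\Omega(z-\eps\Delta z)\,\uel\cdot\nabla y+(y-\eps\Delta y)\,\uel\cdot\nabla z\dd x\\
&=\int_\Omega yz\,\nabla\cdot\uel-\eps\big(2\D\uel-(\nabla\cdot\uel)\mathbf I\big)\nabla y\cdot\nabla z\dd x .
\end{align*}
The claim follows from $\norm y+\sqrt\eps\norm{\nabla y}\le2\norm\chi$ and \eqref{eq:res}.
\end{proof}

\noindent\textbf{Subgradients and variational inequalities.}
Let $E(\varphi)=\int_\Omega F_0(\varphi)+\frac12|\nabla\varphi|^2\dd x$ for $\varphi\in\rmH^1$, and $E=\infty$ elsewhere in $\rmL^2$. Jensen's inequality gives $\int_\Omega F_0(J_\eps\varphi)\dd x\le\int_\Omega F_0(\varphi)\dd x$. Hence, by \cite[Proposition~2.17]{Brezis}, $\partial E(\varphi)=F_0'(\varphi)-\Delta\varphi$ on
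\[
\mathcal D(\partial E)=\{\varphi\in\rmH^2_{\mathrm N}:|\varphi|<1\text{ a.e.},\ F_0'(\varphi)\in\rmL^2\}.
\]
If $\varphi$ minimizes $E-(g,\cdot)$ among functions of mean $m\in(-1,1)$, then $g+c\in\partial E(\varphi)$ for a constant $c$. Indeed, the minimal value is a finite convex function of $m\in(-1,1)$ and thus has a subgradient.

We also use the following result \cite[Chapter~2, Th\'eor\`eme~8.5]{Lions}. Let $A\colon V\to V'$ be bounded and pseudomonotone, and let $j\colon V\to(-\infty,\infty]$ be convex and lower semicontinuous with $j(0)<\infty$. If $(\ang{A\uel}\uel+j(\uel))/\norm\uel_V\to\infty$ as $\norm\uel_V\to\infty$, there is $\uel\in V$ with
\begin{equation}\label{eq:VI}
\ang{A\uel}\vel+j(\uel+\vel)-j(\uel)\ge0\quad\text{for all }\vel\in V.
\end{equation}

\medskip\noindent\textbf{The dissipation form.}
Fix $m\in(-1,1)$, and let $\mathcal K_M$ be the set of $\varphi\in\rmH^1$ with $|\varphi|\le1$, $\mean\varphi=m$ and $\norm{\nabla\varphi}\le M$. For $\varphi\in\mathcal K_M$ and $\uel\in\rmL^2(\Omega)^d$, let $\omega=\omega_\varphi[\uel]\in\rmH^1$ solve
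\begin{equation}\label{eq:omega}
\int_\Omega\mj(\varphi)\nabla\omega\cdot\nabla\zeta+\mr(\varphi)\omega\zeta\dd x=\frac1\alpha(\uel,\nabla\zeta)\quad\text{for all }\zeta\in\rmH^1 .
\end{equation}
If $\mr\equiv0$, we require $\mean\omega=0$. Otherwise $\int_\Omega\mr(\varphi)\dd x\ge c>0$ on $\mathcal K_M$, because $\mathcal K_M$ is compact in $\rmL^2$ and contains no function with values in $\{\pm1\}$. In both cases \eqref{eq:omega} is uniformly coercive. Thus $\norm{\omega_\varphi[\uel]}_{\rmH^1}\le C_M\norm\uel$, and $(\varphi,\uel)\mapsto\omega_\varphi[\uel]$ is continuous from $\mathcal K_M\times\rmL^2$, with the $\rmL^2$-topology, to $\rmH^1$. For $\uel,\vel\in V$ we put
\[
a_\varphi(\uel,\vel)=\int_\Omega\Str(\varphi,\D\uel):\D\vel+\frac1\alpha\nabla\omega_\varphi[\uel]\cdot\vel\dd x+\gamma\int_{\partial\Omega}\uel\cdot\vel\dd s_x .
\]
This form is bounded, and with $\omega=\omega_\varphi[\uel]$,
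\[
a_\varphi(\uel,\uel)=\int_\Omega\Str(\varphi,\D\uel):\D\uel+\mj(\varphi)|\nabla\omega|^2+\mr(\varphi)\omega^2\dd x+\gamma\int_{\partial\Omega}|\uel|^2\dd s_x
\]
is the dissipation of the model. Korn's inequality gives $\norm\uel_{\rmH^1}^2\le C(a_\varphi(\uel,\uel)+\norm\uel^2)$.

\medskip\noindent\textbf{A solenoidal boundary corrector.}
Let $\Omega$ be a bounded domain, and let $\delta\in\rmC^2(\oO)$ be positive in $\Omega$ and equal to the distance to $\partial\Omega$ near the boundary. We recall Hardy's inequality $\norm{\uel/\delta}\le C\norm{\nabla\uel}$ on $\rmH^1_0$.

\begin{lemma}\label{lem:corr}
There is a linear map $\T$ from $\rmL^1_{\mathrm{loc}}(\Omega)$ to solenoidal vector fields such that, for $p\in[2,\infty]$,
\begin{equation}\label{eq:corr}
\norm{\T z}_p\le C\norm{\nabla z}_p,\qquad\norm{\delta\,\T z}_p\le C\norm z_p,\qquad\norm{\delta\,\T(\nabla\cdot\q)}\le C\norm{\q/\delta}.
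\end{equation}
If $p<\infty$, $z\in\rmW^{2,p}$ and $\partial_\n z=0$, then $\nabla z-\T z\in\rmW^{1,p}_0$ and $\norm{\T z}_{\rmW^{1,p}}\le C\norm z_{\rmW^{2,p}}$.
\end{lemma}

\begin{proof}
Choose $c>0$ so small that the ball $B_{c\delta(x)}(x)$ is compactly contained in $\Omega$ and $\delta$ varies on it by at most $\delta(x)/2$, for every $x\in\Omega$. Let $\mathcal Ag(x)$ be the average of $|g|$ over this ball. By Fubini's theorem, $\mathcal A$ is bounded on $\rmL^p$ for $1\le p\le\infty$. With a standard mollifier $\Phi$ supported in the unit ball, set
\[
\mathcal Mg(x)=\int k(x,y)g(y)\dd y,\qquad k(x,y)=(c\delta(x))^{-d}\,\Phi\Big(\frac{y-x}{c\delta(x)}\Big).
\]
We have $|\nabla_x^i\nabla_y^jk|\le C\delta(x)^{-d-i-j}$ for $i\le2$. Since $\mathcal M1=1$, Poincar\'e's inequality yields
\begin{equation}\label{eq:M}
|\nabla\mathcal Mg|+\delta|\nabla^2\mathcal Mg|\le C\mathcal A(\nabla g).
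\end{equation}
So $\mathcal M$ is bounded on $\rmW^{1,p}$. It preserves boundary values of continuous functions, and hence traces.

Put $\mathbf a=\mathcal M\nabla z$ and $\mathbf N=\mathcal M\nabla\delta$, so that $|\mathbf N|+|\nabla\mathbf N|+\delta|\nabla^2\mathbf N|\le C$, and define
\[
(\T z)_i=\sum_j\partial_j\big(\delta\,(a_iN_j-a_jN_i)\big).
\]
This field is solenoidal by antisymmetry, and $|\T z|\le C(|\mathbf a|+\delta|\nabla\mathbf a|)$. Moving derivatives onto $k$, we bound the right-hand side by $C\mathcal A(\nabla z)$, by $C\delta^{-1}\mathcal Az$, and, if $z=\nabla\cdot\q$, by $C\delta^{-1}\mathcal A(\q/\delta)$. This proves \eqref{eq:corr}. Finally,
\[
\T z=(\mathbf N\cdot\nabla\delta)\mathbf a-(\mathbf a\cdot\nabla\delta)\mathbf N+\delta\mathbf r,\qquad r_i=\sum_j\partial_j(a_iN_j-a_jN_i),
\]
and \eqref{eq:M} gives $\norm{\mathbf r}_p+\norm{\delta\nabla\mathbf r}_p\le C\norm z_{\rmW^{2,p}}$. Hence $\delta\mathbf r\in\rmW^{1,p}_0$, and the $\rmW^{1,p}$-bound holds. On $\partial\Omega$ we have $\mathbf N=\nabla\delta=-\n$, so the trace of $\T z$ is $\nabla z-(\partial_\n z)\n=\nabla z$.
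\end{proof}

For the Navier-slip condition and on the torus, we set $\T=0$.

\section{Existence of Weak Solutions}\label{sec:ex}

Throughout, the data are as in Theorem~\ref{thm:ex}, and $m=\mean{\varphi_0}$.

\subsection{Definition of Weak Solutions}
The continuity equation reads $\alpha\delt\varphi=\nabla\cdot(\rho\uel)$. Given this, the phase field equation is equivalent to \eqref{eq:omega}. With $\mu=\omega-\alpha\lambda$ we have
\[
\rho\nabla\lambda+\varphi\nabla\omega=\alpha^{-1}(\nabla\omega-\rho\nabla\mu).
\]
As in \cite{AGW}, we divide the momentum equation by $\rho$. This leads to the functional
\[
\ang R\bpsi=((\uel\cdot\nabla)\uel,\bpsi)+a_\varphi(\uel,\bpsi/\rho),\qquad\bpsi\in W,
\]
which satisfies $\norm R_{W'}\le C_M(1+\norm\uel)\norm\uel_{\rmH^1}$ for $\varphi\in\mathcal K_M$. Let $\mathcal X$ be the space of all $\bpsi\in\rmL^\infty(0,\infty;W)$ with $\delt\bpsi\in\rmL^1(0,\infty;\rmL^2)$ that vanish for large $t$. For $\bpsi\in\mathcal X$ we set
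\begin{equation}\label{eq:Lambda}
\Lambda(\bpsi)=\alpha(\uel_0,\bpsi(0))+\alpha\int_0^\infty(\uel,\delt\bpsi)+(\f,\bpsi)-\ang R\bpsi\dd t .
\end{equation}
We call $\bpsi\in\mathcal X$ \emph{admissible} if $\nabla\cdot\bpsi\in\rmC(\oQ)\cap\rmL^2(0,\infty;\rmH^1)$. Finally, let $\varphi^{(r)}(t,x)$ be the average of $\varphi(t)$ over $B_r(x)\cap\Omega$, and define the contact sets
\[
Z_\pm=\Big\{(t,x)\in\oQ:\lim_{r\to0}\varphi^{(r)}(t,x)=\pm1\Big\}.
\]

\begin{definition}\label{def:weak}
Let $\lambda=\lambda_a+\lambda_s$ be a signed measure on $\oQ$, finite on compact sets, written in its Lebesgue decomposition. Assume that $|\varphi|<1$ a.e.\ in $Q$ and that, for all $T>0$,
\begin{gather*}
\uel\in\rmL^\infty_T\rmL^2\cap\rmL^2_TV,\qquad\omega\in\rmL^\infty_T\rmH^1,\\
\varphi\in\rmC([0,T];\rmL^2)\cap\rmL^\infty_T\rmH^1\cap\rmL^2_T\rmH^2_{\mathrm N},\qquad F'(\varphi)\in\rmL^1(Q_T).
\end{gather*}
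Put $\mu=\omega-\alpha\lambda$ and $\sigma=-\alpha\lambda_s$. Then $(\uel,\lambda,\omega,\varphi)$ is a \emph{weak solution} if
\begin{subequations}
\begin{alignat}{2}
\int_{\oQ}\nabla\cdot\bpsi\dd\mu&=\Lambda(\bpsi)&\quad&\text{for all admissible }\bpsi,\label{eq:wa}\\
\alpha\delt\varphi&=\nabla\cdot(\rho\uel)&&\text{a.e.\ in }Q,\qquad\varphi(0)=\varphi_0,\label{eq:wb}\\
\omega&=\omega_\varphi[\uel]&&\text{for a.e.\ }t,\label{eq:wc}\\
\omega&=F'(\varphi)-\Delta\varphi+\alpha\lambda_a&&\text{a.e.\ in }Q,\label{eq:wd}
\end{alignat}
\end{subequations}
if the positive and negative parts $\sigma_\pm$ of $\sigma$ are concentrated on $Z_\pm$, and if
\begin{equation}\label{eq:energy}
\Etot(\uel(t),\varphi(t))+\int_s^ta_\varphi(\uel,\uel)\dd\tau\le\Etot(\uel(s),\varphi(s))+\int_s^t(\rho\f,\uel)\dd\tau
\end{equation}
for a.e.\ $s\ge0$ and a.e.\ $t>s$, and also for $s=0$ with $\Etot(\uel_0,\varphi_0)$ on the right.
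\end{definition}

\begin{remark}\label{rem:weak}
(i) We have $\mu=F'(\varphi)-\Delta\varphi+\sigma$, and $Z_\pm$ are Lebesgue null sets. By \eqref{eq:wb}, $\mean{\varphi(t)}=m$ and $\delt\varphi\in\rmL^\infty_T(\rmH^1)'\cap\rmL^2_T\rmL^{3/2}$. Interpolation gives $\varphi\in\rmC^{1/2}([0,T];\rmL^2)$. By \eqref{eq:energy} and Fatou's lemma, $\sup_{t\le T}\int_\Omega F(\varphi(t))\dd x<\infty$.

(ii) Approximating the indicator function of $[0,t]$ in \eqref{eq:wa}, we obtain for a.e.\ $t$
\begin{equation}\label{eq:wa-t}
(\uel(t),\bpsi(t))=(\uel_0,\bpsi(0))+\int_0^t(\uel,\delt\bpsi)+(\f,\bpsi)-\ang R\bpsi\dd\tau-\frac1\alpha\int_{[0,t]\times\oO}\nabla\cdot\bpsi\dd\mu .
\end{equation}

(iii) The conservative form of the momentum balance is the identity
\begin{equation}\label{eq:cons}
\begin{gathered}
\delt(\rho\uel)+\nabla\cdot\big(\rho\uel\otimes\uel-\Str(\varphi,\D\uel)+\nabla\varphi\otimes\nabla\varphi\big)+\nabla\Pi=\rho\f,\\
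\Pi=\lambda+\varphi\big(F'(\varphi)-\Delta\varphi\big)+|\sigma|-F(\varphi)-\tfrac12|\nabla\varphi|^2,
\end{gathered}
\end{equation}
in the sense of distributions on $Q$. For $\sigma=0$, this is the form used in \cite{FFLW}.
\end{remark}

\subsection{Implicit Time Discretization}
Let $h=1/N$, and let $\f_k$ be the average of $\f$ over $(kh,(k+1)h)$. Given $(\uel_k,\varphi_k)$ and $\rho_k=1-\alpha\varphi_k$, we look for $(\uel,\varphi)\in V\times\mathcal D(\partial E)$ such that, for all $\vel\in V$,
\begin{subequations}\label{eq:disc}
\begin{gather}
\Big(\frac{\uel-\uel_k}h+(\uel\cdot\nabla)\uel-\f_k,\rho_k\vel\Big)+a_{\varphi_k}(\uel,\vel)+\frac1\alpha\big(\mu,\nabla\cdot(\rho_k\vel)\big)=0,\label{eq:disc-a}\\
\alpha\frac{\varphi-\varphi_k}h=\nabla\cdot(\rho_k\uel),\qquad\mu=F_0'(\varphi)-\Delta\varphi-\kappa\varphi_k .\label{eq:disc-b}
\end{gather}
\end{subequations}

\begin{lemma}\label{lem:disc}
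Let $\uel_k\in\rmL^2$ and $\varphi_k\in\rmH^2$ with $E(\varphi_k)<\infty$ and $\mean{\varphi_k}=m$. Then \eqref{eq:disc} has a solution. It satisfies $\mean\varphi=m$ and
\begin{equation}\label{eq:disc-energy}
\Etot(\uel,\varphi)+\frac12\int_\Omega\rho_k|\uel-\uel_k|^2\dd x+h\,a_{\varphi_k}(\uel,\uel)\le\Etot(\uel_k,\varphi_k)+h(\rho_k\f_k,\uel).
\end{equation}
\end{lemma}

\begin{proof}
Since $\rho_k\in\rmH^2$ and $\rho_k\ge1-|\alpha|$, multiplication by $\rho_k$ is an isomorphism of $V$. By \eqref{eq:Bog}, the operator $L\vel=\alpha^{-1}\nabla\cdot(\rho_k\vel)$ maps $V$ onto the mean-free functions in $\rmL^2$. Define
\begin{align*}
\ang{A\uel}\vel&=\Big(\frac{\uel-\uel_k}h+(\uel\cdot\nabla)\uel-\f_k,\rho_k\vel\Big)+a_{\varphi_k}(\uel,\vel)-\kappa(\varphi_k,L\vel),\\
j(\vel)&=h^{-1}E(\varphi_k+hL\vel).
\end{align*}
The convective term maps weakly convergent sequences in $V$ to weakly convergent sequences in $\rmL^{3/2}$, which embeds compactly into $V'$. The rest of $A$ is affine, bounded and monotone. Hence $A$ is bounded and pseudomonotone. The functional $j$ is convex, lower semicontinuous, bounded below, and finite at $0$.

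Let $j(\uel)<\infty$, and put $\varphi=\varphi_k+hL\uel$. Then $\rho=1-\alpha\varphi=\rho_k-h\nabla\cdot(\rho_k\uel)$ satisfies $\rho\ge1-|\alpha|$. An integration by parts gives
\begin{equation}\label{eq:kin}
\Big(\frac{\uel-\uel_k}h+(\uel\cdot\nabla)\uel,\rho_k\uel\Big)=\frac1{2h}\int_\Omega\rho|\uel|^2-\rho_k|\uel_k|^2+\rho_k|\uel-\uel_k|^2\dd x .
\end{equation}
With Korn's inequality we infer $\ang{A\uel}\uel+j(\uel)\ge c\norm\uel_V^2-C$. Therefore \eqref{eq:VI} has a solution $\uel$.

By \eqref{eq:VI}, $A\uel$ vanishes on $\ker L$. So $\ang{A\uel}\vel=-(g,L\vel)$ for some $g\in\rmL^2$. Now \eqref{eq:VI} says that $\varphi$ minimizes $E-(g,\cdot)$ among functions of mean $m$. Hence $\varphi\in\mathcal D(\partial E)$, and $F_0'(\varphi)-\Delta\varphi-g$ is constant. This proves \eqref{eq:disc}.

Finally, take $\vel=\uel$ in \eqref{eq:disc-a} and use \eqref{eq:kin}. Convexity gives
\[
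(\mu,\varphi-\varphi_k)\ge E(\varphi)-E(\varphi_k)-\tfrac\kappa2\big(\norm\varphi^2-\norm{\varphi_k}^2\big),
\]
and \eqref{eq:disc-energy} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ex}}
We start the scheme from $(\uel_0,J_h\varphi_0)$, for which
\begin{equation}\label{eq:init}
\limsup_{h\to0}\Etot(\uel_0,J_h\varphi_0)\le\Etot(\uel_0,\varphi_0).
\end{equation}
On $(kh,(k+1)h)$, let $(\uel^N,\varphi^N,\mu^N)$ be the solution of step $k+1$, and put $\varphi_h^N=\varphi_k$, $\rho_h^N=\rho_k$, $\f^N=\f_k$. The piecewise affine interpolants are $\hat\uel^N$ and $\hat\varphi^N$. Let $R^N$ be defined like $R$ with $(\uel^N,\varphi_h^N)$ in place of $(\uel,\varphi)$. Let $\Lambda^N$ be defined by \eqref{eq:Lambda} with $(\hat\uel^N,\f^N,R^N)$ in place of $(\uel,\f,R)$. Taking $\vel=\bpsi/\rho_k$ in \eqref{eq:disc-a}, we get
\begin{equation}\label{eq:star}
(\mu^N,\nabla\cdot\bpsi)=-\alpha(\delt\hat\uel^N-\f^N,\bpsi)-\alpha\ang{R^N}\bpsi\quad\text{for all }\bpsi\in W .
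\end{equation}
Below, $T>0$ is arbitrary, and $\theta\in\rmC^1_0([0,\infty))$ is an arbitrary nonnegative function. Constants may depend on both. Subsequences are chosen diagonally in $T$ and are not relabeled.

\medskip\noindent\emph{Step 1: Energy bounds.}
Summing \eqref{eq:disc-energy} and absorbing the force term into $\max_k\norm{\uel_k}^2$, we find
\[
\norm{\uel^N}_{\rmL^\infty_T\rmL^2\cap\rmL^2_T\rmH^1}+\norm{\varphi^N}_{\rmL^\infty_T\rmH^1}+\sum_{kh\le T}\norm{\uel_{k+1}-\uel_k}^2\le C .
\]
Consequently, $R^N$ is bounded in $\rmL^2_TW'$, $\delt\hat\varphi^N$ is bounded in $\rmL^\infty_T(\rmH^1)'$, and
\begin{equation}\label{eq:interp}
\norm{\delt\hat\uel^N}_{\rmL^1_T\rmL^2}\le Ch^{-1/2},\qquad\norm{\varphi^N-\hat\varphi^N}_*+\norm{\varphi_h^N-\hat\varphi^N}_*\le Ch .
\end{equation}
By the Arzel\`a--Ascoli theorem, interpolation and $|\varphi^N|\le1$, the three interpolants of $\varphi_k$ converge in $\rmL^\infty_T\rmL^4$ and a.e.\ to some $\varphi\in\rmC([0,T];\rmL^4)$ with $\varphi(0)=\varphi_0$. Moreover, $\uel^N\rightharpoonup\uel$ in $\rmL^2_TV$, $R^N\rightharpoonup\tilde R$ in $\rmL^2_TW'$, and $\f^N\to\f$ in $\rmL^1_T\rmL^2$. Equation \eqref{eq:wb} follows. Let $\tilde\Lambda$ be defined by \eqref{eq:Lambda} with $\tilde R$ in place of $R$.

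\medskip\noindent\emph{Step 2: The $\rmL^1$-bound and compactness of the velocity.}
We insert $\bpsi=\theta\B\varphi^N$ in \eqref{eq:star} and integrate in time. On the right-hand side we replace $\varphi^N$ by $\hat\varphi^N$. The error tends to zero by \eqref{eq:Bog} and \eqref{eq:interp}, and because $\B(\varphi^N-\hat\varphi^N)\to0$ in $\rmL^\infty_TW$. Thus
\begin{equation}\label{eq:test}
\int_Q\theta\Big(\big(F_0'(\varphi^N)-\kappa\varphi_h^N\big)(\varphi^N-m)+|\nabla\varphi^N|^2\Big)=\Lambda^N(\theta\B\hat\varphi^N)+o(1).
\end{equation}
The right-hand side is bounded, since $\B\delt\hat\varphi^N$ is bounded in $\rmL^\infty_T\rmL^2$. As $m\in(-1,1)$, we have $F_0'(s)(s-m)\ge c|F_0'(s)|-C$. Therefore
\begin{equation}\label{eq:L1}
\norm{F_0'(\varphi^N)}_{\rmL^1(Q_T)}\le C .
\end{equation}
By Fatou's lemma, $|\varphi|<1$ a.e.\ and $F'(\varphi)\in\rmL^1(Q_T)$. Furthermore, there are measures $\sigma_\pm\ge0$ on $\oQ$ such that the positive and negative parts satisfy
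\begin{equation}\label{eq:sigma}
F_0'(\varphi^N)^\pm\overset*\rightharpoonup F_0'(\varphi)^\pm+\sigma_\pm .
\end{equation}

By \eqref{eq:star} and \eqref{eq:L1}, $\delt\hat\uel^N$ is bounded in $\rmL^1_T\rmH^{-3}$. The Aubin--Lions--Simon lemma \cite[Corollary~4]{Simon} applies on $(\tau,T)$ for each $\tau>0$. Together with the bounds of Step~1, it gives $\hat\uel^N\to\uel$ and $\uel^N\to\uel$ in $\rmL^2(Q_T)$. Hence $\omega_{\varphi_h^N}[\uel^N]\to\omega\coloneqq\omega_\varphi[\uel]$ in $\rmL^2_T\rmH^1$. For admissible $\bpsi$ and $\zeta=\nabla\cdot\bpsi$, we pass to the limit in \eqref{eq:star} and obtain
\begin{equation}\label{eq:lim}
\tilde\Lambda(\bpsi)=\int_Q\big(F'(\varphi)\zeta+\nabla\varphi\cdot\nabla\zeta\big)+\int_{\oQ}\zeta\dd(\sigma_+-\sigma_-).
\end{equation}

\medskip\noindent\emph{Step 3: Strong convergence of $\nabla\varphi^N$.}
The right-hand side of \eqref{eq:test} tends to $\tilde\Lambda(\theta\B\varphi)$. Indeed, $\B\hat\varphi^N$ converges strongly in $\rmL^\infty_TW$, while the weakly convergent $\B\delt\hat\varphi^N$ is paired with the strongly convergent $\hat\uel^N$. On the left-hand side we write
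\[
F_0'(s)(s-m)=(1-m)F_0'(s)^++(1+m)F_0'(s)^--(1-s)F_0'(s)^+-(1+s)F_0'(s)^- .
\]
By \eqref{eq:L1}, the last two terms are uniformly integrable at $s=\varphi^N$, so they converge in $\rmL^1(Q_T)$. With \eqref{eq:sigma} we conclude that $\ell=\lim_N\int_Q\theta|\nabla(\varphi^N-\varphi)|^2$ exists and
\[
\tilde\Lambda(\theta\B\varphi)=\int_Q\theta\big(F'(\varphi)(\varphi-m)+|\nabla\varphi|^2\big)+(1-m)\int\theta\dd\sigma_++(1+m)\int\theta\dd\sigma_-+\ell .
\]
Let $z=z_\eps=J_\eps\varphi$. Then $z\in\rmC(\oQ)$, $|z|\le1$, and $\theta\B z$ is admissible. Subtracting \eqref{eq:lim} for this test function, we arrive at
\begin{equation}\label{eq:key}
\begin{split}
\tilde\Lambda\big(\theta\B(\varphi-z)\big)&=\int_Q\theta\big(F'(\varphi)(\varphi-z)+\nabla\varphi\cdot\nabla(\varphi-z)\big)\\
&\quad+\int\theta(1-z)\dd\sigma_++\int\theta(1+z)\dd\sigma_-+\ell .
\end{split}
\end{equation}
As $\eps\to0$, we have $z\to\varphi$ in $\rmC([0,T];\rmL^4)\cap\rmL^2_T\rmH^1$ and $\delt z\to\delt\varphi$ in $\rmL^2_T(\rmH^1)'$. So the left-hand side and the first integral tend to zero. The remaining terms are nonnegative, whence $\ell=0$.

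It follows that $\varphi^N$ and its translate $\varphi_h^N$ converge to $\varphi$ in $\rmL^2_T\rmH^1$. Hence $\bpsi/\rho_h^N\to\bpsi/\rho$ in $\rmL^2_TV$ for $\bpsi\in\rmL^\infty_TW$. Every term of $\ang{R^N}\bpsi$ is now a product of a weakly and a strongly convergent factor. Therefore $\tilde R=R$ and $\tilde\Lambda=\Lambda$.

\medskip\noindent\emph{Step 4: Second derivatives and the contact sets.}
Let $\bpsi=\nabla z-\T z$. By Lemma~\ref{lem:corr}, $\theta\bpsi\in\mathcal X$. Since $\varphi-z=-\eps\Delta z$, the field $\theta(\B(\varphi-z)+\eps\bpsi)$ is solenoidal, and $\Lambda$ vanishes on it by \eqref{eq:lim}. Dividing \eqref{eq:key} by $\eps$, we obtain
\begin{equation}\label{eq:H2id}
\int_0^\infty\theta\Big(\norm{\Delta z}^2+\frac1\eps\norm{\nabla(\varphi-z)}^2\Big)\dd t+\frac{P_\eps}\eps=-\Lambda(\theta\bpsi)+\kappa\int_Q\theta\,\nabla\varphi\cdot\nabla z,
\end{equation}
where
\[
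P_\eps=\int_Q\theta F_0'(\varphi)(\varphi-z)+\int\theta(1-z)\dd\sigma_++\int\theta(1+z)\dd\sigma_- .
\]
All three terms of $P_\eps$ are nonnegative. For the first one, this follows from the symmetry of $K_\eps$:
\begin{equation}\label{eq:Breg}
\begin{gathered}
\int_\Omega F_0'(\varphi)(\varphi-z)\dd x=\int_\Omega\int_\Omega K_\eps(x,y)\,\mathsf D(x,y)\dd y\dd x,\\
\mathsf D(x,y)\coloneqq F_0(\varphi(y))-F_0(\varphi(x))-F_0'(\varphi(x))\big(\varphi(y)-\varphi(x)\big)\ge0 .
\end{gathered}
\end{equation}

We estimate the right-hand side of \eqref{eq:H2id} uniformly in $\eps$. Since $\norm\bpsi\le C\norm{\nabla z}\le C$, the terms containing $\kappa$, $\uel_0$, $\theta'$ or $\f$ are bounded. By Lemma~\ref{lem:corr}, \eqref{eq:res} and the Gagliardo--Nirenberg inequality $\norm{\nabla z}_4^2\le C\norm z_\infty\norm z_{\rmH^2}$,
\begin{align*}
\norm{\bpsi/\rho}_{\rmH^1}&\le C\big(\norm\bpsi_{\rmH^1}+\norm{\nabla z}_4\norm\bpsi_4+\norm{\nabla(\varphi-z)}\,\norm\bpsi_\infty\big)\\
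&\le C\big(1+\norm{\Delta z}+\eps^{-1/2}\norm{\nabla(\varphi-z)}\big).
\end{align*}
So the term $a_\varphi(\uel,\bpsi/\rho)$ can be absorbed by Young's inequality. It remains to show that
\begin{equation}\label{eq:inertia}
I(\bpsi)\coloneqq((\uel\cdot\nabla)\uel,\bpsi)-(\uel,\delt\bpsi)\quad\text{satisfies}\quad|I(\bpsi)|\le C\norm\uel_{\rmH^1}^2 .
\end{equation}
We apply $J_\eps$ to \eqref{eq:wb}. Lemma~\ref{lem:comm} gives $\delt z=-\uel\cdot\nabla z+e$ with $\norm e\le C\norm\uel_{\rmH^1}$. Hence
\begin{align*}
I(\nabla z)&=(e,\nabla\cdot\uel)+\big((\uel\cdot\nabla)\uel-(\nabla\cdot\uel)\uel,\nabla z\big)\\
&=(e,\nabla\cdot\uel)-\int_\Omega z\big(\nabla\uel:\nabla\uel^{\mathrm T}-(\nabla\cdot\uel)^2\big)\dd x-\int_{\partial\Omega}z\,\big((\uel\cdot\nabla)\n\big)\cdot\uel\dd s_x .
\end{align*}
The last identity holds for tangential fields in $\rmC^1(\oO)^d$, and extends to $V$ by density. As $|z|\le1$, we get $|I(\nabla z)|\le C\norm\uel_{\rmH^1}^2$. In the no-slip case we must also treat $\T z$. We write $\delt z=-\nabla\cdot(z\uel)+e+z\nabla\cdot\uel$ and use \eqref{eq:corr} and Hardy's inequality:
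\[
|I(\T z)|\le\norm{\uel/\delta}\big(\norm{\nabla\uel}\,\norm{\delta\T z}_\infty+\norm{\delta\T\delt z}\big)\le C\norm\uel_{\rmH^1}^2 .
\]
This proves \eqref{eq:inertia}. Altogether,
\begin{equation}\label{eq:H2}
\int_0^\infty\theta\norm{\Delta z_\eps}^2\dd t\le C,\qquad P_\eps\le C\eps .
\end{equation}

The first bound gives $\varphi\in\rmL^2_T\rmH^2_{\mathrm N}$. The second gives $\sum_k\int\theta(1\mp z_{4^{-k}})\dd\sigma_\pm<\infty$, so $z_{4^{-k}}\to\pm1$ holds $\sigma_\pm$-a.e. By \eqref{eq:res},
\[
0\le1\mp\varphi^{(r)}\le C(1\mp z_{4^{-k}})\quad\text{on }\oQ\text{ for }2^{-k-1}\le r\le2^{-k}\text{ and large }k.
\]
Thus $\sigma_\pm$ are concentrated on the disjoint null sets $Z_\pm$. We set $\sigma=\sigma_+-\sigma_-$, $\mu=F'(\varphi)-\Delta\varphi+\sigma$ and $\lambda=(\omega-\mu)/\alpha$. Then \eqref{eq:lim} becomes \eqref{eq:wa}, and \eqref{eq:wd} holds.

\medskip\noindent\emph{Step 5: The conservative form.}
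Let $\vel\in\rmC_0^\infty(Q)^d$, and choose $\theta=1$ on its support. An index $r$ denotes spatial convolution with the mollifier $\Phi_r$, and we put $\eps=r^2$. By \eqref{eq:res}, $|\nabla\Phi_r(x-y)|\le Cr^{-1}K_\eps(x,y)$. On $\supp\vel$ we therefore have $|\nabla\varphi_r|\le Cr^{-1}(1\mp z_\eps)$ and
\[
\big|F_0'(\varphi)\nabla\varphi_r-\nabla(F_0(\varphi))_r\big|(x)=\Big|\int\nabla\Phi_r(x-y)\mathsf D(x,y)\dd y\Big|\le\frac Cr\int_\Omega K_\eps(x,y)\mathsf D(x,y)\dd y .
\]
By \eqref{eq:Breg} and \eqref{eq:H2}, the integral of the first quantity against $|\vel|\dd|\sigma|$ and that of the second against $|\vel|\dd(t,x)$ are $O(r)$. Since also $\varphi_r\to\pm1$ on $Z_\pm$,
\begin{align*}
\int\vel\cdot\nabla\varphi_r\dd\mu&\to-\int_Q\big(F(\varphi)\nabla\cdot\vel+\Delta\varphi\,\nabla\varphi\cdot\vel\big),\\
\int\varphi_r\nabla\cdot\vel\dd\mu&\to\int_Q\varphi\big(F'(\varphi)-\Delta\varphi\big)\nabla\cdot\vel+\int\nabla\cdot\vel\dd|\sigma| .
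\end{align*}
Locally in $Q$, we have $\delt\rho_r\to-\nabla\cdot(\rho\uel)$ in $\rmL^2_T\rmL^{3/2}$ and $\rho_r/\rho\to1$ in $\rmL^2_T\rmH^1$. Hence
\[
\Lambda(\rho_r\vel)\to\alpha\int_0^\infty(\rho\uel,\delt\vel)+(\rho\uel\otimes\uel,\nabla\vel)+(\rho\f,\vel)-a_\varphi(\uel,\vel)\dd t .
\]
We take $\bpsi=\rho_r\vel$ in \eqref{eq:wa} and let $r\to0$. With $\Delta\varphi\nabla\varphi=\nabla\cdot(\nabla\varphi\otimes\nabla\varphi)-\frac12\nabla|\nabla\varphi|^2$, this gives \eqref{eq:cons}.

\subsection{Energy Inequality}
By convexity, $F_0(s)\le F_0(s_0)+F_0'(s)(s-s_0)$ for all $s,s_0\in(-1,1)$. Therefore $F_0(s)/F_0'(s)\to0$ as $|s|\to1$, and \eqref{eq:L1} shows that $F(\varphi^N)$ is uniformly integrable on $Q_T$. With the strong convergence of $\uel^N$ and $\nabla\varphi^N$, we infer that $\Etot(\uel^N,\varphi^N)\to\Etot(\uel,\varphi)$ in $\rmL^1(0,T)$, and a.e.\ along a subsequence. We sum \eqref{eq:disc-energy} between two such times, or from $k=0$ using \eqref{eq:init}. The force term converges, and the dissipation is weakly lower semicontinuous. This yields \eqref{eq:energy} and completes the proof of Theorem~\ref{thm:ex}.\qed

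\section{Absence of the Impact Pressure}\label{sec:reg}

In this section, $(\uel,\lambda,\omega,\varphi)$ is an arbitrary weak solution.

\subsection{Continuity in Time}

\begin{lemma}\label{lem:time}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $A\subset\oO$ is a Borel set of Lebesgue measure zero, then $|\sigma|([0,\infty)\times A)=0$.
\item The velocity has one-sided weak limits $\uel(t\pm)$ in $\rmL^2$ at every $t\ge0$, where $\uel(0-)\coloneqq\uel_0$. They agree if $|\sigma|(\{t\}\times\oO)=0$, and this is the case if $|\varphi(t)|<1$ a.e.\ in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $\bpsi=\theta\B\zeta$ in \eqref{eq:wa}, with $\theta\in\rmC^1_0([0,\infty))$ and $\zeta\in\rmC^1(\oO)$. This gives $|\int\theta\zeta\dd\mu|\le C_\theta\norm\zeta_4$. So the spatial marginal of $\theta\mu$ is absolutely continuous, and $\int_{[0,\infty)\times A'}\theta\dd\sigma=0$ for all Borel sets $A'\subset A$. As $\theta$ is arbitrary, the restriction of $\sigma$ to $[0,\infty)\times A$ is zero.

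(ii) Let $\bpsi\in\rmC_0^\infty(\Omega)^d$ be independent of time. The right-hand side of \eqref{eq:wa-t} has locally bounded variation in $t$, and it jumps only at times charged by $|\sigma|$. Since $\uel\in\rmL^\infty_T\rmL^2$, the first two claims follow. If $|\varphi(t)|<1$ a.e., the section of $Z_+\cup Z_-$ at time $t$ is a null set, and (i) applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reg}}
Let $F(\pm1)=\infty$. By Remark~\ref{rem:weak}\,(i),
\begin{equation}\label{eq:small}
\sup_{t\le T}\big|\{x\in\Omega:|\varphi(t,x)|>s\}\big|\to0\quad\text{as }s\to1 .
\end{equation}
So Lemma~\ref{lem:time} proves assertion (i). It also shows that $\sigma$ charges neither $\{0\}\times\oO$ nor $[0,\infty)\times\partial\Omega$. Now assume \eqref{eq:KO}. By symmetry, it suffices to prove $\int\theta\dd\sigma_+=0$ for every nonnegative $\theta\in\rmC_0^\infty(Q)$ whose spatial support lies in a small ball.

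\medskip\noindent\emph{Step 1: A local representation of $\sigma$.}
By \eqref{eq:wa}, we have in the sense of distributions
\[
\nabla\mu=\alpha\delt\uel-\alpha\nabla\cdot(\Str/\rho)+\mathbf h_0,\qquad\Str/\rho\in\rmL^2(Q_T),\quad\mathbf h_0\in\rmL^1(Q_T).
\]
Let $\chi\in\rmC_0^\infty(\Omega)$ equal one near the spatial support of $\theta$. We multiply by $\chi$ and apply $\Delta^{-1}\nabla\cdot$, that is, convolution with the gradient of the Newtonian kernel of $\R^d$. With $G=\alpha\Delta^{-1}\nabla\cdot(\chi\uel)\in\rmL^\infty_T\rmH^1_{\mathrm{loc}}$, this gives
\[
\chi\mu=\delt G+g_0+H,\qquad H=\Delta^{-1}\nabla\cdot(\mu\nabla\chi).
\]
Here $g_0$ is locally integrable, because second derivatives of $\Delta^{-1}$ act only on $\rmL^2$-functions. Away from $\supp\nabla\chi$, the kernel in $H$ is bounded. On a neighborhood $U$ of $\supp\theta$ we thus have
\begin{equation}\label{eq:rep}
\sigma=\delt G+g+H,\qquad g\in\rmL^1(U),\qquad|H|\le\tau\otimes\mathrm dx,
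\end{equation}
where $\tau$ is a finite measure in the time variable.

\medskip\noindent\emph{Step 2: Renormalization.}
Now let the index $r$ denote convolution with an even product mollifier of width $r$ in space and $r^4$ in time. Since $\varphi\in\rmC^{1/2}([0,T];\rmL^2)$, the time mollification changes the spatial mollification of $\varphi$ by $O(r^{2-d/2})$, uniformly. Hence $\varphi_r\to\pm1$ on $Z_\pm\cap U$.

Let $\Theta\in\rmC^1(\R)$ satisfy $0\le\Theta'\le1$. Let $b\colon[-1,1]\to[0,1]$ be Lipschitz and piecewise $\rmC^1$ with $b(-1)=0$ and $b(1)=1$. We mollify \eqref{eq:rep} and multiply by $\theta\,b(\varphi)\Theta'(G_r)$. Then we use
\[
\Theta'(G_r)\delt G_r=(\delt+\uel\cdot\nabla)\Theta(G_r)-\Theta'(G_r)\,\uel\cdot\nabla G_r,\qquad\alpha(\delt+\uel\cdot\nabla)\varphi=\rho\nabla\cdot\uel,
\]
and integrate by parts. The result is
\begin{align*}
\int_Q\theta\,b(\varphi)\Theta'(G_r)\sigma_r&=\int_Q\theta\,b(\varphi)\Theta'(G_r)\big(g_r+H_r-\uel\cdot\nabla G_r\big)\\
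&\quad-\int_Q\Theta(G_r)\Big(b(\varphi)\big(\delt\theta+\nabla\cdot(\theta\uel)\big)+\frac{\theta\rho}\alpha b'(\varphi)\nabla\cdot\uel\Big).
\end{align*}
We have $1-b(\varphi)\le C(1-\varphi)$ and $b(\varphi)\le C(1+\varphi)$. Moreover, $\int_Q\theta(1\mp\varphi)(\sigma_\pm)_r\to0$, as one sees by moving the mollifier onto $\theta(1\mp\varphi)$ and using dominated convergence. So the left-hand side equals $\int_Q\theta\,\Theta'(G_r)(\sigma_+)_r+o(1)$. Put $\Gamma_1=|g|+|\uel||\nabla G|\in\rmL^1(U)$ and $\Gamma_2=1+|\uel|+|\nabla\uel|\in\rmL^2(U)$. We obtain
\begin{equation}\label{eq:ren}
\begin{split}
\limsup_{r\to0}\int_Q\theta\,\Theta'(G_r)(\sigma_+)_r&\le C\int_U\Big(b(\varphi)\Theta'(G)\Gamma_1+|\Theta(G)|\big(b(\varphi)+|b'(\varphi)|\big)\Gamma_2\Big)\\
&\quad+C\limsup_{r\to0}\,\sup_t\int_\Omega\theta\,b(\varphi)\Theta'(G_r)\dd x,
\end{split}
\end{equation}
with $C$ independent of $b$ and $\Theta$.

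\medskip\noindent\emph{Step 3: Two choices of $b$ and $\Theta$.}
First let $\Theta(s)=\Theta_M(s)=M\arctan(s/M)$. By \eqref{eq:KO}, there are $s_n<s_n'<1$ with $s_n\to1$, $F'>0$ on $[s_n,1)$ and $\int_{s_n}^{s_n'}\sqrt{F'}\dd s=1$. Define $b_n$ by $b_n(-1)=0$ and $b_n'=\sqrt{F'}\,\mathbf 1_{(s_n,s_n')}$. Then
\[
\int_U|b_n'(\varphi)|^2\le\int_{U\cap\{\varphi>s_n\}}F'(\varphi)\to0 .
\]
Since $\Theta_M$ is bounded and \eqref{eq:small} holds, the right-hand side of \eqref{eq:ren} with $b=b_n$ tends to zero as $n\to\infty$. The left-hand side does not depend on $n$. Thus
\[
\lim_{r\to0}\int_Q\theta\,\Theta_M'(G_r)(\sigma_+)_r=0\quad\text{for every }M>0.
\]
Next let $b(s)=(1+s)/2$ and $\Theta(s)=s-\Theta_M(s)$. Then $\Theta'(s)\le s^2/M^2$ and $|\Theta(s)|\le|s|$, and $\Theta\to0$ pointwise as $M\to\infty$. By dominated convergence and $G\in\rmL^\infty_T\rmL^2_{\mathrm{loc}}$, the right-hand side of \eqref{eq:ren} tends to zero as $M\to\infty$. The derivatives of our two functions $\Theta$ add up to one. Hence $\int\theta\dd\sigma_+=\lim_{r\to0}\int_Q\theta(\sigma_+)_r=0$.\qed

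\section{Occurrence of the Impact Pressure}\label{sec:impact}

\subsection{Weak--Strong Uniqueness}

\begin{proposition}\label{prop:ws}
Let $F\in\rmC^3((-1,1))$, and let $\nu,\eta,\mj,\mr$ be Lipschitz. Let $\bar\uel\in\rmC^2([0,T]\times\oO)^d$ and $\bar\varphi\in\rmC^3([0,T]\times\oO)$ with $|\bar\varphi|<1$ solve \eqref{eq:model}, \eqref{eq:bc}, together with $\bar\omega=\omega_{\bar\varphi}[\bar\uel]$ and a pressure $\bar\lambda$. Then every weak solution with the same data and force satisfies $(\uel,\varphi)=(\bar\uel,\bar\varphi)$ a.e.\ in $Q_T$.
\end{proposition}

\begin{proof}
Quantities formed with the regular solution carry a bar. We put
\[
\w=\uel-\bar\uel,\qquad\phi=\varphi-\bar\varphi,\qquad\q=\rho\uel,\qquad Y=\norm\w^2+\norm\phi_{\rmH^1}^2,
\]
and note that $\q-\bar\q=\rho\w-\alpha\phi\bar\uel$. By elliptic regularity, $\bar\omega$ and $\nabla\bar\omega$ are bounded. Hence $a_{\bar\varphi}(\bar\uel,\vel)=(\mathbf h,\vel)$ for $\vel\in V$, with the bounded field $\mathbf h=-\nabla\cdot\bar\Str+\alpha^{-1}\nabla\bar\omega$. From \eqref{eq:wb}, \eqref{eq:omega} and the Lipschitz continuity of the coefficients, we get
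\begin{equation}\label{eq:basic}
\norm{\delt\phi}_*^2\le CY,\qquad\norm{\phi(t)}_*^2\le C\int_0^tY\dd\tau,\qquad|(a_\varphi-a_{\bar\varphi})(\bar\uel,\vel)|\le C\norm\phi\,\norm\vel_{\rmH^1}.
\end{equation}
For $\bpsi\in W$ we can write
\begin{align*}
\ang{R-\bar R}\bpsi&=\big((\uel\cdot\nabla)\w+(\w\cdot\nabla)\bar\uel,\bpsi\big)+a_\varphi(\w,\bpsi/\rho)\\
&\quad+(a_\varphi-a_{\bar\varphi})(\bar\uel,\bpsi/\rho)+\big(\mathbf h,(\rho^{-1}-\bar\rho^{-1})\bpsi\big).
\end{align*}
Therefore $\norm{R-\bar R}_{W'}\le C(\norm\w_{\rmH^1}+\norm\phi)$.

\medskip\noindent\emph{Step 1: The singular terms.}
The averages $\varphi^{(r)}$ are continuous, and Lipschitz in $x$. So $\theta\B(\varphi^{(r)}-\bar\varphi)$ is admissible for $\theta\in\rmC_0^1([0,T))$. As $r\to0$, we have $\varphi^{(r)}\to\varphi$ in $\rmC([0,T];\rmL^4)$, $\delt\varphi^{(r)}\to\delt\varphi$ in $\rmL^2_T\rmL^{3/2}\subset\rmL^2_T(\rmH^1)'$, and $\varphi^{(r)}\to\pm1$ on $Z_\pm$. We pass to the limit in \eqref{eq:wa} and subtract the corresponding identity for the regular solution. For a.e.\ $t$, the quantity
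\[
P(t)=\int_{Q_t}\big(F_0'(\varphi)-F_0'(\bar\varphi)\big)\phi+\int_{[0,t]\times\oO}(1-\bar\varphi)\dd\sigma_++\int_{[0,t]\times\oO}(1+\bar\varphi)\dd\sigma_-
\]
then satisfies
\[
P(t)+\int_0^t\norm{\nabla\phi}^2\dd\tau=-\alpha(\w(t),\B\phi(t))+\int_0^t\kappa\norm\phi^2+\alpha(\w,\B\delt\phi)-\alpha\ang{R-\bar R}{\B\phi}\dd\tau .
\]
By \eqref{eq:Bog} and \eqref{eq:basic}, for every $\eps>0$,
\begin{equation}\label{eq:P}
P(t)\le\eps Y(t)+\eps\int_0^t\norm\w_{\rmH^1}^2\dd\tau+C_\eps\int_0^tY\dd\tau .
\end{equation}

\medskip\noindent\emph{Step 2: The relative energy.}
Let $\bar\pi=\bar\mu-\frac\alpha2|\bar\uel|^2$, and define
\begin{align*}
\mathcal H&=\Etot(\uel,\varphi)-\Etot(\bar\uel,\bar\varphi)-(\bar\q,\w)-(\bar\pi,\phi)\\
&=\int_\Omega\rho\frac{|\w|^2}2-\alpha\phi\,\bar\uel\cdot\w+F(\varphi)-F(\bar\varphi)-F'(\bar\varphi)\phi+\frac{|\nabla\phi|^2}2\dd x .
\end{align*}
By \eqref{A2}, the inequality $\norm\phi^2\le C\norm\phi_*\norm\phi_{\rmH^1}$ and \eqref{eq:basic},
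\begin{equation}\label{eq:Hlow}
\mathcal H(t)\ge cY(t)-C\int_0^tY\dd\tau .
\end{equation}
We now use \eqref{eq:energy} with $s=0$, the energy identity of the regular solution, \eqref{eq:wa-t} with $\bpsi=\bar\q$, and \eqref{eq:wb} tested with $\bar\pi$. Here $\nabla\cdot\bar\q=\alpha\delt\bar\varphi$, and
\[
\alpha^{-1}\nabla\bar\pi=\delt\bar\uel+\mathbf k+\mathbf h/\bar\rho-\f,\qquad\mathbf k=(\bar\uel\cdot\nabla)\bar\uel-\tfrac12\nabla|\bar\uel|^2 .
\]
The force terms cancel, and we obtain $\mathcal H(t)\le\int_0^t(I_1+I_2)\dd\tau+I_3$ for a.e.\ $t$. With $\vel=(\q-\bar\q)/\rho$, the three terms are
\begin{align*}
I_1&=-a_\varphi(\uel,\vel)+(\mathbf h,\rho\vel/\bar\rho),\\
I_2&=-(\delt\bar\q,\w)+\big((\uel\cdot\nabla)\uel-(\bar\uel\cdot\nabla)\bar\uel,\bar\q\big)+\alpha(\bar\uel\cdot\delt\bar\uel,\phi)+(\delt\bar\uel+\mathbf k,\q-\bar\q),\\
I_3&=\int_{[0,t]\times\oO}\delt\bar\varphi\dd(\mu-\bar\mu)-\int_{Q_t}\phi\,\delt\bar\mu .
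\end{align*}
Since $\vel-\w=-\alpha\phi\bar\uel/\rho$, we have $\norm{\vel-\w}_{\rmH^1}\le C\norm\phi_{\rmH^1}$. With \eqref{eq:basic} and Korn's inequality,
\[
I_1=-a_\varphi(\w,\vel)-(a_\varphi-a_{\bar\varphi})(\bar\uel,\vel)-\alpha(\mathbf h,\phi\vel/\bar\rho)\le-c\norm\w_{\rmH^1}^2+CY .
\]
In $I_2$ we use $\mathbf k\cdot\bar\uel=0$ and $\delt\bar\rho=-\nabla\cdot\bar\q$. The terms linear in $(\w,\phi)$ add up to $\int_\Omega\nabla\cdot((\bar\uel\cdot\w)\bar\q)\dd x=0$. Hence
\[
I_2=((\w\cdot\nabla)\w,\bar\q)-\alpha(\delt\bar\uel+\mathbf k,\phi\w)\le C\norm\w\,\norm{\nabla\w}+CY .
\]
In $I_3$ the Laplacians cancel by the Neumann conditions, so
\[
I_3=\int_{Q_t}\delt\bar\varphi\,\big(F'(\varphi)-F'(\bar\varphi)-F''(\bar\varphi)\phi\big)+\int_{[0,t]\times\oO}\delt\bar\varphi\dd\sigma .
\]
The range of $\bar\varphi$ is compact in $(-1,1)$. The bracket is therefore bounded by $C\phi^2$ where $|\phi|$ is small, and by $C(F_0'(\varphi)-F_0'(\bar\varphi))\phi+C\phi^2$ elsewhere. Thus $I_3\le CP(t)+C\int_0^tY\dd\tau$.

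Combining these estimates with \eqref{eq:Hlow} and with \eqref{eq:P} for small $\eps$, we find $Y(t)\le C\int_0^tY\dd\tau$ for a.e.\ $t$. Gronwall's lemma gives $Y=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:impact}}
We start with a necessary condition. Suppose that a weak solution satisfies $\varphi(t_0)=1$ on an open set $U$, and let $0\le\chi\in\rmC_0^\infty(U)$. The function $t\mapsto(1-\varphi(t),\chi)$ is nonnegative and vanishes at $t_0$. By \eqref{eq:wb}, its right derivative there is $\alpha^{-1}(1-\alpha)(\uel(t_0+),\nabla\chi)$. Therefore
\begin{equation}\label{eq:nec}
\alpha\nabla\cdot\uel(t_0+)\le0\quad\text{in }U .
\end{equation}

We may assume that $\Omega$ contains a closed ball $\overline{B_{2\ell}}$ centered at the origin. Choose a smooth radial function $w_*$ with values in $[0,1]$ which vanishes exactly on $\overline{B_\ell}$, equals $\exp(-1/(|x|-\ell))$ for $|x|$ slightly larger than $\ell$, and is constant outside $B_{2\ell}$. Then
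\begin{equation}\label{eq:flat}
|\nabla^kw_*|\le C_{k,\eps}\,w_*^{1-\eps}\quad\text{for all }k\ge0\text{ and }\eps\in(0,1).
\end{equation}
Choose also a radial function $g\in\rmC_0^\infty(B_{2\ell})$ with $\Delta g=1$ near $\overline{B_\ell}$.

\medskip\noindent\emph{Proof of \textup{(i)}.}
By symmetry, let $F(1)<\infty$. The data $\varphi_0=1-w_*$ and $\uel_0=\alpha\nabla g$ satisfy the hypotheses of Theorem~\ref{thm:ex}, and $\alpha\nabla\cdot\uel_0>0$ in $B_\ell$. By \eqref{eq:nec}, $\uel(0+)\neq\uel_0$. Lemma~\ref{lem:time} gives $|\sigma|(\{0\}\times\oO)>0$.

\medskip\noindent\emph{Proof of \textup{(ii)}.}
We construct a smooth solution that reaches a state of the same kind at a time $t_0$. We work backwards in the variable $s=t_0-t$. For $a\in\R$, let $\mathcal S^a$ be the class of functions $y$ that are smooth on $(0,s_0)\times\R^d$ for some $s_0>0$ and satisfy
\[
\sup_x|\partial_s^j\nabla^ky|=O(s^{a-j-\eps})\quad\text{as }s\to0,\qquad\text{for all }j,k\ge0\text{ and }\eps>0 .
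\]
We have $\mathcal S^a\mathcal S^{a'}\subset\mathcal S^{a+a'}$, and $\int_0^s$ maps $\mathcal S^a$ to $\mathcal S^{a+1}$ for $a\ge0$. If $y,y'\in\mathcal S^0$ take values in a compact interval on which $\Psi$ is smooth, then $\Psi(y)\in\mathcal S^0$ and $\Psi(y)-\Psi(y')\in(y-y')\mathcal S^0$.

Let $\q_0=\alpha\nabla g$. To a momentum $\q\in\q_0+\mathcal S^1$ we associate
\[
w=w_*+\frac1\alpha\int_0^s\nabla\cdot\q\dd s',\qquad\varphi=1-w,\qquad\rho=1-\alpha\varphi,\qquad\uel=\q/\rho .
\]
Then the continuity equation holds. For $\q=\q_0$ we get $w_0=w_*+s\Delta g\ge c(w_*+s)$ for small $s$. By \eqref{eq:flat}, $|(s\partial_s)^j\nabla^kw_0|\le C_{j,k,\eps}\,s^{-\eps}w_0$. Hence $\ln w_0\in\mathcal S^0$ and $1/w_0\in\mathcal S^{-1}$. For general $\q$ we have $(w-w_0)/w_0\in\mathcal S^1$. In particular, $0<w\le\frac32$ for small $s$, and
\[
\ln w=\ln w_0+\ln\Big(1+\frac{w-w_0}{w_0}\Big).
\]
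Consider the operator
\[
\mathcal N(\q)=\nabla\cdot\big(\q\otimes\uel-\Str(\varphi,\D\uel)\big)+\frac{\uel}{\alpha^2\mj(\varphi)}-\frac\rho\alpha\nabla\big(F'(\varphi)-\Delta\varphi\big).
\]
By \eqref{eq:log}, $F'(\varphi)+\frac\vartheta2\ln w$ is a smooth function of $w\in[0,\frac32]$. The rules above therefore give, for $\q,\q'\in\q_0+\mathcal S^1$ and $a\ge1$,
\[
\mathcal N(\q)\in\mathcal S^0,\qquad\q-\q'\in\mathcal S^a\ \Longrightarrow\ \mathcal N(\q)-\mathcal N(\q')\in\mathcal S^a .
\]

Define $\q_{n+1}=\q_0+\int_0^s\mathcal N(\q_n)\dd s'$. By induction, $\q_{n+1}-\q_n\in\mathcal S^{n+1}$, and all $\q_n$ are radial vector fields supported in $\overline{B_{2\ell}}$. We sum asymptotically, as in Borel's lemma. Let $\xi$ be a cut-off function equal to one near $0$, and let $s_n\to0$ fast enough. Then
\[
\q=\q_0+\sum_{n\ge0}\xi(s/s_n)(\q_{n+1}-\q_n)
\]
satisfies $\q-\q_n\in\mathcal S^{n+1}$ for all $n$. Consequently,
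\[
\rho\f_0\coloneqq-\partial_s\q+\mathcal N(\q)=\partial_s(\q_{n+1}-\q)+\mathcal N(\q)-\mathcal N(\q_n)\in\mathcal S^{n+1}\quad\text{for all }n .
\]
So $\f_0$ vanishes to infinite order at $s=0$, and it is supported in $\overline{B_{2\ell}}$.

Fix a small $t_0>0$, and denote the velocity and phase field associated with $\q$ on $0\le t<t_0$ by $(\bar\uel,\bar\varphi)$. The radial field $\bar\uel/(\alpha\mj(\bar\varphi))$ is the gradient of a mean-free function $\omega_0$. If $\mr\equiv0$, then $\omega_0=\omega_{\bar\varphi}[\bar\uel]$ by \eqref{eq:omega}. In general, we put
\[
\f=\f_0+\frac1{\alpha\bar\rho}\nabla\big(\omega_{\bar\varphi}[\bar\uel]-\omega_0\big)\quad\text{for }t<t_0,\qquad\f=0\quad\text{for }t\ge t_0 .
\]
Since $\bar\uel$ and $\bar\varphi$ stay bounded in $\rmC^2(\oO)$, elliptic regularity shows that $\f$ is bounded. If $\mr\equiv0$, it is smooth with compact support. Near $\partial\Omega$, $\bar\uel$ vanishes and $\bar\varphi$ is constant. Thus $(\bar\uel,\bar\varphi)$ solves \eqref{eq:model}, \eqref{eq:bc} on $[0,t_0)$ with force $\f$, and $|\bar\varphi|<1$ there.

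By Proposition~\ref{prop:ws}, every weak solution with data $(\bar\uel(0),\bar\varphi(0))$ and force $\f$ coincides with $(\bar\uel,\bar\varphi)$ on $[0,t_0)$. Hence, in $B_\ell$,
\[
\varphi(t_0)=1,\qquad\alpha\nabla\cdot\uel(t_0-)=\frac{\alpha^2}{1-\alpha}>0 .
\]
By \eqref{eq:nec}, $\uel(t_0+)\neq\uel(t_0-)$. Lemma~\ref{lem:time} gives $|\sigma|(\{t_0\}\times\oO)>0$.\qed

\end{document}
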